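\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\zo}{\{0,1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fn}[1]{\|#1\|_{\hat 1}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Samp}{Samp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dev}{dev}

\title{Samplers for Unbounded Functions with Optimal Sample Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

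\begin{document}
\maketitle

\begin{abstract}
B\l{}asiok (SODA'18) asked for explicit averaging samplers for functions
$f:\zo^m\to\R$ with subgaussian tails. Agrawal (RANDOM'19) constructed such
samplers, with error $\eps$ and failure probability $\delta$, using
$\poly(\log(1/\delta),1/\eps)$ samples. We reduce the number of samples to the
optimal $D=O(\log(1/\delta)/\eps^2)$, using
$m+O(\log(1/\eps)+\log(1/\delta)\log\log D)$ random bits. For constant $\eps$
this answers B\l{}asiok's question up to a factor $\log\log\log(1/\delta)$ on
the $\log(1/\delta)$ term of the randomness. We also obtain the optimal sample
complexity for tails $\exp(-t^\theta)$ for every $\theta>0$, including tails
heavier than subexponential. For each of these classes, $m+O(\log(1/\delta\eps))$
random bits suffice if the optimal sample complexity is raised to the power
$1+\alpha$, for any constant $\alpha>0$. A result of the latter kind was
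previously known for bounded functions (Xun and Zuckerman, CCC'25). Our
construction repeatedly shortens a list of candidates for each sample, and
controls the outliers of all magnitudes with one exponential moment.
\end{abstract}

\section{Introduction}
\subsection{Averaging samplers}

An averaging sampler, in the sense of Bellare and Rompel \cite{BR94}, turns a
short random string into a sequence of points on which any fixed test function
is likely to have nearly its true mean. We work with the strong version of the
notion, in which each point may be tested by a different function.

\begin{defn}\label{defn:sampler}
A map $\Samp:\zo^n\to(\zo^m)^D$ is a \emph{$(\delta,\eps)$ strong averaging
sampler} for a class $\mathcal F$ of functions $\zo^m\to\R$ if for all
$f_1,\dots,f_D\in\mathcal F$,
\[
\Pr_{x\sim U_n}\left[\left|\frac1D\sum_{i=1}^D
\bigl(f_i(\Samp(x)_i)-\E f_i(U_m)\bigr)\right|>\eps\right]\le\delta .
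\]
Here $U_n$ is uniform on $\zo^n$. We call $n$ the \emph{randomness complexity}
and $D$ the \emph{sample complexity}. The sampler is \emph{explicit} if each
point $\Samp(x)_i$ is computable in time $\poly(n,m,\log D)$.
\end{defn}

The classical case is that of $[0,1]$-valued functions. B\l{}asiok \cite{Bla18}
needed samplers for \emph{subgaussian} functions in a streaming algorithm, and
asked whether for constant $\eps$ one can explicitly achieve $D=O(\log(1/\delta))$
and $n=m+O(\log(1/\delta))$, as expander walks do for bounded functions
\cite{Gil98}. Agrawal \cite{Agr19} showed that samplers with these parameters
exist, even for \emph{subexponential} functions. Through extractors for the
Kullback--Leibler divergence, he also gave explicit ones with
$n=m+(1+\alpha)\log(1/\delta)$ and $D$ an unspecified polynomial in
$\log(1/\delta)$ and $1/\eps$.

For bounded functions, Xun and Zuckerman \cite{XZ25} have since brought the
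sample complexity within a power $1+\alpha$ of optimal, and Cheng and Wu
\cite{CW26} have obtained corresponding bounds for bounded matrix-valued
functions. Xun and Zuckerman leave broader function classes as an open direction,
citing the subgaussian and subexponential ones. For those classes, the best route
we know in the literature to optimal sample complexity is the generator for
generalized halfspaces of Gopalan, Kane, and Meka \cite{GKM18}.
Table~\ref{table} collects these bounds.

\begin{table}[htbp]
\centering\small
\caption{Averaging samplers for $\delta\le\eps$, where
$\Delta=\lceil\log(1/\delta)\rceil$ and $\alpha>0$ is any constant. The row for
\cite{GKM18} applies their generator after Lemma~\ref{lem:expander}.}
\label{table}
\smallskip
\begin{tabular}{|l|l|c|c|}\hline
Construction & Functions & Randomness $n$ & Samples $D$\\\hline\hline
Expander walk \cite{Gil98} & bounded & $m+O(\Delta/\eps^2)$ & $O(\Delta/\eps^2)$\\\hline
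\cite{XZ25} & bounded & $m+O(\Delta\log(\Delta/\eps))$ & $O(\Delta/\eps^2)$\\\hline
\cite{XZ25} & bounded & $m+O(\Delta)$ & $O((\Delta/\eps^2)^{1+\alpha})$\\\hline
KL-extractors \cite{Agr19} & subexponential & $m+(1+\alpha)\Delta$ & $\poly(\Delta,1/\eps)$\\\hline
\cite{GKM18} & subexponential & $m+O(\Delta\log^2\Delta)$ & $O(\Delta/\eps^2)$\\\hline\hline
Theorem~\ref{thm:samples} & subgaussian & $m+O(\Delta\log\log(\Delta/\eps))$ & $O(\Delta/\eps^2)$\\\hline
Theorem~\ref{thm:randomness} & subexponential & $m+O(\Delta)$ & $O((\Delta/\eps^2)^{1+\alpha})$\\\hline\hline
Non-explicit \cite{Agr19} & subexponential & $m+O(\Delta)$ & $O(\Delta/\eps^2)$\\\hline
\end{tabular}
\end{table}

Our main result replaces the polynomial in Agrawal's theorem by the optimal
bound.

\begin{thm}[Informal version of Theorems~\ref{thm:samples} and~\ref{thm:randomness}]
\label{thm:intro}
For every $m\in\mathbb N$ and $0<\eps,\delta\le1/2$ there are explicit
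$(\delta,\eps)$ strong averaging samplers:
\begin{itemize}
\item for subgaussian functions, with
\[
D=O\bigl(\log(1/\delta)/\eps^2\bigr),\qquad
n=m+O\bigl(\log(1/\eps)+\log(1/\delta)\log\log D\bigr);
\]
\item for subexponential functions, with the same $D$, and with the same $n$ up
to an additional term $O(\log(1/\delta)\log\log(1/\delta)/\log(1/\eps))$, which
is absorbed when $1/\eps\ge\log^{\Omega(1)}(1/\delta)$;
\item for subexponential functions and any constant $\alpha>0$, with
$D=O((\log(1/\delta)/\eps^2)^{1+\alpha})$ and $n=m+O(\log(1/\delta\eps))$.
\end{itemize}
\end{thm}

For constant $\eps$, the first item gives $O(\log(1/\delta))$ samples from
$m+O(\log(1/\delta)\log\log\log(1/\delta))$ random bits. For
$\log(1/\delta)\le\log(1/\eps)/\log\log(1/\eps)$, both $D$ and $n-m$ are within
constant factors of the non-explicit strong sampler of \cite{Agr19}.

The formal statements go beyond subexponential functions. They cover tails
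$\exp(-t^\theta)$ for every $\theta>0$, and for $\theta<1$ they achieve the
sample complexity $O(\log(1/\delta)/\eps^2+\log^{1/\theta}(1/\delta)/\eps)$,
which is again optimal. We also deduce samplers for vector-valued functions with
no dependence on the dimension (Corollary~\ref{cor:vector}).

\subsection{Iterated subsampling}

Write $\Delta\approx\log(1/\delta)$. A subgaussian function may take values of
size $\sqrt\lambda$ with probability about $2^{-\lambda}$, and at confidence
$2^{-\Delta}$ independent sampling can meet about $\Delta/\lambda$ such outliers.
A good sampler must limit their number for all $\lambda\le\Delta$ at once.
Truncating at $\sqrt\Delta$ and using a sampler for bounded functions ignores this
structure, and costs a factor $\Delta$ in the number of samples.

Our sampler keeps, for each of its $D$ positions, an implicit list of candidate
points. A round at \emph{level} $\lambda$ replaces each list by a pseudorandom
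sublist of length $2^{O(\lambda)}$. In the analysis we discard a position if its
new list contains a value above the ceiling $O(\sqrt\lambda)$, or misrepresents
the old list. Whether a position is discarded does not depend on later rounds.
This lets us multiply exponential moments across rounds, and shows that the
numbers $N_j$ of positions discarded at the levels $\lambda_j$ satisfy
\[
\sum_j\lambda_jN_j=O(\Delta)
\]
except with probability $\delta$. A position discarded in round $j$ costs at most
the previous ceiling $O(\sqrt{\lambda_{j-1}})$. We can therefore afford
$\lambda_j\approx\sqrt{\lambda_{j-1}}$, and need only $O(\log\log\Delta)$ rounds.
Small-bias spaces by themselves lower the level by only a constant factor per
round, so we bridge the large gaps with an extractor. Once the outliers are gone,
$O(\log\log D)$ further rounds merge positions into groups, until the trivial
bound on the error suffices. Apart from the initial $m$ bits and a geometric sum
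of $O(\log(\Delta/\eps))$ bits, each round uses $O(\Delta)$ random bits.

Several ingredients come from earlier work. Subsampling the output of an
extractor with almost independent indices is the idea of Xun and Zuckerman
\cite{XZ25}, in the tradition of iterated sampling \cite{BR94}. Repeated reduction
of the alphabet and of the dimension with gradually increasing independence
appears in \cite{KMN11,CRSW13,GMRTV12,GKM18}, and our merging step is a variant
of their dimension reduction. Bounding a count by elementary symmetric
polynomials is due to Schmidt, Siegel, and Srinivasan \cite{SSS95}. What we add
is the treatment of unbounded values: the common budget for discarded positions,
and the resulting freedom to space the levels according to the tail.

\subsection{Future directions}

We do not achieve $D=O(\log(1/\delta)/\eps^2)$ and $n=m+O(\log(1/\delta\eps))$
simultaneously in general, and so B\l{}asiok's question remains open in its exact
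form. The factor $\log\log D$ counts our rounds, and we do not know how to let
different rounds share their randomness. Removing it would have consequences for
bounded functions. Along an expander walk of length $s=\lceil\eps^{-2}\rceil$,
the error of the average, multiplied by $\sqrt s$, is a subgaussian function of
$m+O(s)$ bits \cite{Gil98}. A positive answer to B\l{}asiok would thus give
optimal samplers for $[0,1]$-valued functions whenever
$\log(1/\delta)\ge\eps^{-2}$.

Our constructions also have a large constant in front of $\log(1/\delta)$ in the
randomness, where \cite{Agr19} has $1+\alpha$. It would be interesting to keep
that constant with nearly optimal sample complexity.

\section{Preliminaries}

Logarithms are in base $2$. For a function $f$ on a cube, $\E f$ is its mean
under the uniform distribution, and $\E_y$ is an average over uniform $y$.

\subsection{Tail classes}

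\begin{defn}
For $\theta>0$, let $\cW_\theta$ be the class of functions $f:\zo^m\to\R$ with
\[
\Pr\bigl[|f(U_m)-\E f|>t\bigr]\le 2^{1-t^\theta}\qquad\text{for all }t>0 .
\]
\end{defn}

The condition is vacuous for $t\le1$, so every $\cW_\theta$ contains the
$[0,1]$-valued functions. The subgaussian test functions of \cite{Agr19} have mean
zero and satisfy $\ln\E e^{sf}\le s^2/8$ for all $s$, and the subexponential ones
satisfy this for $|s|\le2$. Their tails are at most $2e^{-2t^2}$ and
$2e^{1/2-2t}$, so they lie in $\cW_2$ and $\cW_1$ respectively. From now on
$\theta$ is fixed, and implicit constants may depend on it.

\subsection{Pseudorandom objects}

We use the following known results. The first comes from powers of the
Margulis--Gabber--Galil expander \cite{GG81}, and is the basis of the sampler of
Goldreich and Wigderson \cite{GW97}. See \cite[Section 5.2]{Agr19} for arbitrary
$m$.

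\begin{prop}\label{prop:expander}
For all $m\in\mathbb N$ and $0<\mu\le1/2$ there is an explicit neighbor function
$\Gamma:\zo^m\times\zo^d\to\zo^m$ of a regular undirected multigraph, with
$d=O(\log(1/\mu))$, such that for every $h:\zo^m\to\R$,
\[
\E_x\Bigl(\E_y h(\Gamma(x,y))-\E h\Bigr)^2\le\mu^2\E h^2 .
\]
\end{prop}

The second is the extractor of Guruswami, Umans, and Vadhan
\cite[Theorem 1.5]{GUV09} for min-entropy $2a$, viewed as a sampler
\cite{Zuc97}.

\begin{prop}\label{prop:guv}
For all positive integers $a,r$ and $0<\gamma<1$ there is an explicit map
$\Ext:\zo^{2a+r}\times\zo^d\to\zo^a$ with $d=O(\log((a+r)/\gamma))$ such that for
every $h:\zo^a\to[0,1]$,
\[
\Pr_x\Bigl[\bigl|\E_y h(\Ext(x,y))-\E h\bigr|>\gamma\Bigr]\le2^{1-r}.
\]
\end{prop}

For $g:\zo^M\to\R$, let $\fn g$ be the sum of the absolute values of its Fourier
coefficients. This norm is submultiplicative. By Cauchy--Schwarz, a function that
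depends on only $a$ bits has $\fn g\le2^{a/2}\max|g|$.

\begin{prop}[Small-bias spaces \cite{NN93,AGHP92}]\label{prop:bias}
For all $M\in\mathbb N$ and $0<\beta\le1/2$ there is a random string $W\in\zo^M$,
generated from $O(\log(M/\beta))$ random bits, such that
$|\E g(W)-\E g(U_M)|\le\beta\fn g$ for every $g$. Each bit of $W$ is computable
in time $\poly(\log(M/\beta))$.
\end{prop}

Finally, we need a special case of Rosenthal's inequality.

\begin{prop}[\cite{Ros70}]\label{prop:rosenthal}
For every $q\ge2$ there is a constant $C_q$ such that if the $X_i$ are independent
and mean-zero, with $|X_i|\le1$ and $\sum_i\E X_i^2\le2$, then
$\E|\sum_iX_i|^q\le C_q$.
\end{prop}

\section{Reductions between families of test functions}\label{sec:reductions}

Throughout this section $\Delta\ge1$, $\tau\ge\tau_0$ and $\Lambda$ are integers
with
\[
\Delta+2\tau\le\Lambda\le16(\Delta+2\tau),
\]
and $D=2^\tau\Delta$. In particular $D\le2^\Lambda$. Here $t_0$ denotes a
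sufficiently large absolute constant, and $\tau_0\ge t_0$ is sufficiently large
in terms of $\theta$.

\subsection{Definitions}

A \emph{family} on $\zo^a$ is a tuple $F=(f_1,\dots,f_K)$ of functions
$\zo^a\to\R$. Its \emph{deviation} at $z\in(\zo^a)^K$ is
\[
\dev_F(z)=\sum_{i=1}^K\bigl(f_i(z_i)-\E f_i\bigr).
\]

\begin{defn}\label{defn:reduction}
A \emph{reduction} from a class $\mathcal C$ of families of $K$ functions on
$\zo^a$ to a class $\mathcal C'$ of families of $K'$ functions on $\zo^{a'}$
consists of
\begin{enumerate}
\item a map $\Phi:(\zo^{a'})^{K'}\to(\zo^a)^K$ determined by a random seed, and
\item for each $F\in\mathcal C$ and each value of the seed, a family
$F'\in\mathcal C'$.
\end{enumerate}
Its \emph{gap} at \emph{scale} $\kappa$ is the random variable
$\max_y|\dev_F(\Phi(y))-\kappa\dev_{F'}(y)|$. The scale is $1$ unless stated
otherwise.
\end{defn}

The map $\Phi$ does not depend on $F$, and $F'$ appears only in the analysis.
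Note that $F'$ must lie in $\mathcal C'$ for \emph{every} seed, and that the gap
is a maximum over \emph{all} $y$. In each reduction below, a coordinate of
$\Phi(y)$ is computed from one coordinate of $y$ in time $\poly(m,\Lambda)$.

We keep track of tails through a capped exponential moment.

\begin{defn}
Let $\psi_\lambda(x)=2^{\min\{|x|^\theta/2,\;\lambda\}}$. For $b>0$ and $A\ge1$,
let $\cT(b,\lambda,A)$ be the class of families of $D$ functions, each of which
satisfies $|f|\le b$ and $\E\psi_\lambda(f)\le A$.
\end{defn}

The zero function satisfies both conditions, and
$\cT(b,\lambda,A)\subseteq\cT(b,\lambda',A)$ for $\lambda'\le\lambda$.

\subsection{Counting bad blocks}

\begin{defn}
A random variable $N$ with values in the nonnegative integers is
\emph{$\lambda$-rare} if
\[
\E 2^{\min\{\lambda N,\,3\Delta\}}\le\exp\bigl(2^{1-\lambda/2}\Delta\bigr).
\]
\end{defn}

\begin{lem}\label{lem:rare}
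Let $c\ge1$ be a constant, and let $\lambda$ and $K\le2^{\lambda/2}\Delta$ be
positive integers. For any block length at most $2^{c\lambda}$, there is an
explicit random string consisting of $K$ blocks $W_1,\dots,W_K$, generated from
$O_c(\Delta+\lambda)$ random bits, with the following property. If
$\phi_1,\dots,\phi_K$ are nonnegative functions of a block with
\[
\E\phi_i\le2^{-2\lambda}\qquad\text{and}\qquad\fn{\phi_i}\le2^{c\lambda},
\]
then the number $N$ of indices $i$ with $\phi_i(W_i)\ge1$ is $\lambda$-rare.
\end{lem}
\begin{proof}
Let $k=\lceil3\Delta/\lambda\rceil$, and take $W$ from Proposition~\ref{prop:bias}
with $\beta=2^{-(c+2)\lambda k-\lambda}$. Since $\lambda k\le3\Delta+\lambda$, the
seed length is as claimed. Define
\[
P(W)=\sum_{I\subseteq[K],\ |I|\le k}2^{\lambda|I|}\prod_{i\in I}\phi_i(W_i).
\]
All terms are nonnegative, and one of them corresponds to a set of $\min\{N,k\}$
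indices with $\phi_i(W_i)\ge1$. Hence $P(W)\ge2^{\min\{\lambda N,3\Delta\}}$.
Uniform blocks are independent, so the uniform mean of $P$ is at most
$\sum_I2^{-\lambda|I|}\le(1+2^{-\lambda})^K$. Moreover,
\[
\fn P\le\sum_{|I|\le k}2^{(c+1)\lambda|I|}
\le2^{(c+2)\lambda k}\sum_{I\subseteq[K]}2^{-\lambda|I|}
=2^{(c+2)\lambda k}(1+2^{-\lambda})^K .
\]
Therefore $\E P(W)\le(1+2^{-\lambda})^{K+1}\le\exp(2K2^{-\lambda})
\le\exp(2^{1-\lambda/2}\Delta)$.
\end{proof}

\subsection{Shrinking the universe}

The first reduction is the only one whose seed length depends on $m$.

\begin{lem}\label{lem:expander}
There is a reduction with an $m$-bit seed from families of $D$ mean-zero functions
in $\cW_\theta$ to $\cT(b_0,\Lambda,3+2^{-\Lambda})$ on $O(\Lambda)$ bits, where
$b_0=O(\Lambda^{1/\theta})$. Its gap is at most $1$, except with probability
$2^{1-\Lambda}$.
\end{lem}
\begin{proof}
Take $\Gamma$ from Proposition~\ref{prop:expander} with $\mu=2^{-4\Lambda}$, so
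that $d=O(\Lambda)$. For a seed $x$, put $\Phi(y)_i=\Gamma(x,y_i)$ and
$g_i(u)=f_i(\Gamma(x,u))$. Let $b_0=(d+2\Lambda+1)^{1/\theta}$.

By regularity $\Gamma(U_m,U_d)$ is uniform. So the expected number of pairs
$(i,u)$ with $|g_i(u)|>b_0$ is at most $D2^d2^{-d-2\Lambda}\le2^{-\Lambda}$.

Next, each of the $2D$ functions $h\in\{f_i,\psi_\Lambda(f_i)\}$ has
$\E h^2\le2^{2\Lambda}$, because $\E f_i^2=O(1)$. By Chebyshev's inequality,
$|\E_uh(\Gamma(x,u))-\E h|>2^{-\Lambda}$ has probability at most $2^{-4\Lambda}$
for each of them.

If any of these events occurs, which has probability at most $2^{1-\Lambda}$, let
$F'$ be the zero family. Otherwise let $F'=(g_1,\dots,g_D)$. This lies in the
stated class because
\[
\E\psi_\Lambda(f_i)\le\E2^{|f_i|^\theta/2}\le1+\int_1^\infty2v^{-2}\,dv=3,
\]
and the gap is at most $\sum_i|\E g_i-\E f_i|\le D2^{-\Lambda}\le1$.
\end{proof}

An extractor shrinks the universe much further, though it leaves the bound $b$
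unchanged.

\begin{lem}\label{lem:extractor}
Let $\lambda\ge\log\Lambda$ be an integer and $a=O(\Lambda)$. There is a reduction
with an $O(\Lambda)$-bit seed from $\cT(b,12\lambda,A)$ on $a$ bits to
$\cT(b,12\lambda,A+2^{-\lambda})$ on $O(\lambda)$ bits. Its gap is at most
$bD2^{-\lambda}$, except with probability $2^{-2\Lambda}$.
\end{lem}
\begin{proof}
Take $\Ext$ from Proposition~\ref{prop:guv} with $r=4\Lambda$ and
$\gamma=2^{-13\lambda}$, so that $d=O(\log\Lambda+\lambda)=O(\lambda)$. For a seed
$x$, put $\Phi(y)_i=\Ext(x,y_i)$ and $g_i(u)=f_i(\Ext(x,u))$. Apply the
proposition to the $2D$ functions $(f_i+b)/2b$ and
$2^{-12\lambda}\psi_{12\lambda}(f_i)$. Except with probability
$2D\cdot2^{1-4\Lambda}\le2^{-2\Lambda}$, every $i$ has
\[
|\E g_i-\E f_i|\le b2^{-\lambda}\qquad\text{and}\qquad
\E\psi_{12\lambda}(g_i)\le A+2^{-\lambda}.
\]
In that case let $F'=(g_1,\dots,g_D)$, and otherwise let $F'$ be the zero family.
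\end{proof}

\subsection{Removing outliers}

When the universe has $O(\lambda)$ bits, we can lower the bound $b$ to
$O(\lambda^{1/\theta})$, however large it was before.

\begin{lem}\label{lem:ceiling}
Let $\lambda\ge2\tau$ be an integer, $a=O(\lambda)$, and $A\le4$. There is a
reduction with an $O(\Delta+\lambda)$-bit seed from $\cT(b,12\lambda,A)$ on $a$
bits to $\cT((24\lambda)^{1/\theta},\lambda,A+2^{-\lambda})$ on $8\lambda$ bits.
Its gap is at most $2bN+bD2^{-\lambda}$, where $N$ is $\lambda$-rare.
\end{lem}
\begin{proof}
We use a table of entries $W_{i,u}\in\zo^a$ for $i\in[D]$ and
$u\in\zo^{8\lambda}$, whose $i$th block is $(W_{i,u})_u$. Put
$\Phi(y)_i=W_{i,y_i}$ and $g_i(u)=f_i(W_{i,u})$. With $b'=(24\lambda)^{1/\theta}$,
define the following function of the $i$th block:
\[
\phi_i=\sum_u\mathbf 1\bigl[|g_i(u)|>b'\bigr]
+\frac{2^{2\lambda}}{b^2}\Bigl(\E_ug_i(u)-\E f_i\Bigr)^2
+2^{2\lambda}\Bigl(\E_u\psi_\lambda(g_i(u))-\E\psi_\lambda(f_i)\Bigr)^2 .
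\]

Suppose first that the block is uniform. If $|f_i|>b'$ then
$\psi_{12\lambda}(f_i)=2^{12\lambda}$, so by Markov's inequality the first term
has mean at most $2^{8\lambda}\cdot4\cdot2^{-12\lambda}$. The other two terms are
squared errors of averages of $2^{8\lambda}$ independent samples. Since
$|f_i|\le b$ and $\psi_\lambda\le2^\lambda$, their means are at most
$2^{-6\lambda}$ and $2^{-4\lambda}$. Thus
$\E\phi_i\le6\cdot2^{-4\lambda}\le2^{-2\lambda}$.

Each of $\mathbf 1[|g_i(u)|>b']$, $g_i(u)/b$ and $\psi_\lambda(g_i(u))$ depends on
$a$ bits of the block and is bounded by $2^\lambda$. Hence
$\fn{\phi_i}\le2^{O(\lambda)}$, with a constant independent of $b$ and $F$. Since
$D\le2^{\lambda/2}\Delta$, we may draw the table from Lemma~\ref{lem:rare}, and
the number $N$ of indices with $\phi_i\ge1$ is $\lambda$-rare.

For these $N$ indices let $f_i'=0$. Each contributes at most $2b$ to the gap. For
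the others let $f_i'=g_i$. As $\phi_i<1$, we have $|g_i|\le b'$ everywhere and
$\E\psi_\lambda(g_i)\le A+2^{-\lambda}$, and the contribution to the gap is
$|\E g_i-\E f_i|\le b2^{-\lambda}$.
\end{proof}

\subsection{Merging samples}

Our last reduction decreases the number of functions. Let $\cB(t,V)$ be the class
of families of $2^t\Delta$ functions, each of which satisfies
\[
\E f=0,\qquad \E f^2\le V,\qquad |f|\le2^{t/10}.
\]

\begin{lem}\label{lem:merge}
Let $t\ge t_0$ be an integer, $t'=t-\lfloor t/4\rfloor$, $a\le16t$, and $V\le2$.
There is a reduction with an $O(\Delta+t)$-bit seed from $\cB(t,V)$ on $a$ bits to
$\cB(t',V+2^{-t})$ on $7t\le16t'$ bits. Its gap at scale $2^{(t-t')/2}$ is at most
$2^{0.35t}N+\Delta$, where $N$ is $2t$-rare.
\end{lem}
\begin{proof}
Split the indices into $K'=2^{t'}\Delta$ intervals $I_j$ of size $G=2^{t-t'}$. We
use a table of entries $W_{i,u}\in\zo^a$ for $u\in\zo^{7t}$, whose $j$th block
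consists of the entries with $i\in I_j$. For $i\in I_j$ put
$\Phi(y)_i=W_{i,y_j}$, and let
\[
g_j(u)=\frac1{\sqrt G}\sum_{i\in I_j}f_i(W_{i,u}),\qquad
v_j=\frac1G\sum_{i\in I_j}\E f_i^2\le V .
\]
Then $\dev_F(\Phi(y))=\sqrt G\sum_jg_j(y_j)$. Define
\[
\phi_j=\sum_u\bigl(2^{1-t'/10}g_j(u)\bigr)^{160}
+2^{2t}\Bigl(\E_ug_j(u)\Bigr)^2+2^{2t}\Bigl(\E_ug_j(u)^2-v_j\Bigr)^2 .
\]

For a uniform block, the values $g_j(u)$ are independent with mean $0$ and
variance $v_j$. Since $G\ge2^{t/5}$ for $t\ge20$, every summand $f_i/\sqrt G$ is
bounded by $1$. By Proposition~\ref{prop:rosenthal}, the $4$th and $160$th moments
of $g_j(u)$ are $O(1)$. Using $t'\ge3t/4$, we get
\[
\E\phi_j=O\bigl(2^{7t-16t'}\bigr)+O\bigl(2^{2t-7t}\bigr)=O(2^{-5t})\le2^{-4t}.
\]
As a function of the block, $g_j(u)$ has
$\fn{g_j(u)}\le\sqrt G\,2^{a/2}2^{t/10}=2^{O(t)}$, and so
$\fn{\phi_j}\le2^{O(t)}$. We draw the table from Lemma~\ref{lem:rare} with
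$\lambda=2t$. The number $N$ of groups with $\phi_j\ge1$ is then $2t$-rare.

For these groups let $f_j'=0$. Each contributes at most $G2^{t/10}\le2^{0.35t}$ to
the gap. For the others let $f_j'=g_j-\E g_j$. As $\phi_j<1$, we have
$|g_j|\le2^{t'/10-1}$ and $\E g_j^2\le V+2^{-t}$, so $F'\in\cB(t',V+2^{-t})$. We
also have $|\E g_j|\le2^{-t}$, so together these groups contribute at most
$K'\sqrt G\,2^{-t}\le\Delta$.
\end{proof}

\section{Constructions of subgaussian samplers}

\subsection{Composition}

It remains to choose the levels at which outliers are removed. Given $\Delta$ and
$\tau$, let
\[
\lambda(e)=2\tau\cdot16^e\qquad(e=0,1,2,\dots).
\]
Let $e_0$ be the least $e$ with $\lambda(e)\ge\Delta+2\tau$, and fix
$\Lambda=\lambda(e_0)$. This $\Lambda$ is in the range required in
Section~\ref{sec:reductions}, and $1\le e_0\le1+\log\Delta$.

\begin{defn}
A \emph{ladder with slack $R$} is a set $E\subseteq\{0,\dots,e_0\}$ containing $0$
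and $e_0$ such that $\lambda(e)^{1/\theta}\le R\,\lambda(e')$ whenever $e>e'$ are
consecutive elements of $E$.
\end{defn}

Adding elements to a ladder does not increase the slack it needs.

\begin{thm}\label{thm:composition}
Let $\Delta\ge1$, $\tau\ge\tau_0$ and $t_0\le t_*\le\tau$ be integers, and let $E$
be a ladder with slack $R$. For every $m$ there is an explicit
$(2^{-\Delta},\eps)$ strong averaging sampler for $\cW_\theta$ with
$D=2^\tau\Delta$ samples, error
\[
\eps=O\bigl(2^{t_*-\tau/2}+R\,2^{-\tau}\bigr),
\]
and randomness complexity
\[
n=m+O\Bigl(\tau+\Delta\Bigl(|E|+\log\Bigl(2+\frac{\log\Delta}\tau\Bigr)
+\log\frac\tau{t_*}\Bigr)\Bigr).
\]
\end{thm}
\begin{proof}
Let $e^*\le e_0$ be the least $e$ with $\lambda(e)\ge\log\Lambda$, and add
$0,\dots,e^*$ to $E$. Since $\log\Lambda\le2\tau+\log\Delta$, this adds
$O(\log(2+(\log\Delta)/\tau))$ elements. List the resulting levels as
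$\Lambda=\lambda_0>\lambda_1>\dots>\lambda_J=2\tau$. Always
$\lambda_{j-1}\ge16\lambda_j$, with equality if $\lambda_j<\log\Lambda$.

\emph{The construction.} We may assume that the test functions have mean zero. We
apply the following reductions in order, with independent seeds.
\begin{enumerate}
\item Apply Lemma~\ref{lem:expander}.
\item For $j=1,\dots,J$, apply Lemma~\ref{lem:extractor} with $\lambda=\lambda_j$
if $\lambda_j\ge\log\Lambda$, and then in either case apply
Lemma~\ref{lem:ceiling} with $\lambda=\lambda_j$.
\item Starting from $t=\tau$, apply Lemma~\ref{lem:merge} and replace $t$ by $t'$,
for as long as $t>t_*$.
\end{enumerate}
If the maps of these reductions are $\Phi_1,\dots,\Phi_s$, the sampler outputs
$Z=\Phi_1(\Phi_2(\cdots\Phi_s(0)\cdots))$, where $0$ is the all-zero tuple. A
coordinate of $Z$ is computed with one lookup in each map, so the sampler is
explicit.

\emph{The hypotheses of the lemmas.} Let $b_j=(24\lambda_j)^{1/\theta}$ for
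$j\ge1$. Before round $j$ of step 2, the current family is on $O(\lambda_{j-1})$
bits and lies in $\cT(b_{j-1},\lambda_{j-1},A)\subseteq\cT(b_{j-1},12\lambda_j,A)$.
Lemma~\ref{lem:ceiling} therefore receives a family on $O(\lambda_j)$ bits,
either by Lemma~\ref{lem:extractor} or because $\lambda_{j-1}=16\lambda_j$. These
constants do not grow with $j$, since each round ends on exactly $8\lambda_j$
bits. Throughout, $A\le3+2^{-\Lambda}+2\sum_j2^{-\lambda_j}\le4$.

After step 2 the family is on $16\tau$ bits and lies in $\cT(b_J,2\tau,4)$, where
$b_J=(48\tau)^{1/\theta}$. We have $x^2=O(\psi_{2\tau}(x))$ for $|x|\le b_J$, so
all its functions have $\E f^2\le\sigma^2$ for a constant $\sigma\ge1$. Replace
each $f$ by $(f-\E f)/\sigma$, which divides the deviation by $\sigma$. As
$2b_J\le2^{\tau/10}$ for $\tau\ge\tau_0$, the resulting family lies in
$\cB(\tau,1)$. During step 3, $V\le1+\sum_{t>t_0}2^{-t}\le2$.

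\emph{The randomness.} Step 1 uses $m$ bits and step 2 uses $O(J\Lambda)$. If
$\Delta\le\tau$ then $J=e_0=1$, and otherwise $\Lambda=O(\Delta)$, so
$J\Lambda=O(\tau+J\Delta)$. In step 3 we have $t'\le0.8t$. It therefore has
$O(1+\log(\tau/t_*))$ rounds, each using $O(\Delta)$ bits, plus a geometric sum of
$O(\tau)$ bits in total.

\emph{The failure probability.} Let $N_j$ be the count in round $j$ of step 2, and
$N'_t$ the count in the round of step 3 with parameter $t$. The family entering a
reduction is determined by the earlier seeds, and always lies in the required
class. So, conditioned on the earlier seeds, $N_j$ is $\lambda_j$-rare and $N'_t$
is $2t$-rare. Put
\[
S=\sum_j\min\{\lambda_jN_j,3\Delta\}+\sum_t\min\{2tN'_t,3\Delta\}.
\]
Taking conditional expectations from the last reduction to the first gives
\[
\E2^S\le\exp\Bigl(\Delta\sum_j2^{1-\lambda_j/2}+\Delta\sum_t2^{1-t}\Bigr)\le2^\Delta,
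\]
because $t_0$ is large. Hence $\Pr[S\ge3\Delta]\le2^{-2\Delta}$. If $S<3\Delta$,
then none of the minima equals $3\Delta$, and so
\begin{equation}\label{eq:budget}
\sum_j\lambda_jN_j+\sum_t2tN'_t<3\Delta .
\end{equation}
The exceptional events of Lemmas~\ref{lem:expander} and~\ref{lem:extractor} have
total probability at most $2^{1-\Lambda}+J2^{-2\Lambda}\le2^{-\Delta-1}$. Thus
with probability at least $1-2^{-\Delta}$, none of them occurs and
\eqref{eq:budget} holds. Assume this from now on.

\emph{The error.} The deviation of the original family at $Z$ is at most the sum
of the gaps and the final deviation, each multiplied by the scales that precede
it. Step 1 contributes at most $1$. In step 2, the ladder condition gives
$b_{j-1}=O(R\lambda_j)$, and $D2^{-\lambda_j}\le\Delta2^{-\lambda_j/2}$. By
\eqref{eq:budget}, the gaps sum to at most
\[
\sum_j\bigl(2b_{j-1}N_j+2b_{j-1}D2^{-\lambda_j}\bigr)
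=O\Bigl(R\sum_j\lambda_jN_j+R\Delta\sum_j\lambda_j2^{-\lambda_j/2}\Bigr)=O(R\Delta).
\]
In step 3, the scales preceding the round with parameter $t$ multiply to
$\sigma2^{(\tau-t)/2}$, and $N'_t\le\Delta$ by \eqref{eq:budget}. These rounds
contribute at most
\[
\sum_t\sigma2^{(\tau-t)/2}\cdot2\cdot2^{0.35t}\Delta=O(2^{\tau/2}\Delta).
\]
The final family lies in $\cB(t,2)$ for some $t\le t_*$. Its deviation is at most
$2^{1.1t}\Delta$ at every point, so it contributes at most
$\sigma2^{\tau/2+t_*}\Delta$. Dividing the total by $D=2^\tau\Delta$ gives the
claimed error.
\end{proof}

\subsection{Optimal sample complexity}

For $0<\eps,\delta\le1/2$ we now set
\[
\Delta=\lceil\log(1/\delta)\rceil,\qquad p=\max\{1,1/\theta\},\qquad
D^*=\frac{\Delta}{\eps^2}+\frac{\Delta^p}{\eps}.
\]
For $\theta\ge1$, and so for subgaussian and subexponential functions,
$D^*=\Theta(\log(1/\delta)/\eps^2)$.

\begin{thm}\label{thm:samples}
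Fix $\theta>0$. For all $m\in\mathbb N$ and $0<\eps,\delta\le1/2$ there is an
explicit $(\delta,\eps)$ strong averaging sampler for $\cW_\theta$ with
$D=O(D^*)$ samples and randomness complexity
\[
n=m+O\bigl(\log(1/\eps)+\Delta\log\log D\bigr)+
\begin{cases}
0&\text{if }\theta\ne1,\\
O\bigl(\Delta\log\Delta/\log(1/\eps)\bigr)&\text{if }\theta=1.
\end{cases}
\]
\end{thm}
\begin{proof}
Let $\tau$ be the least integer with
$2^\tau\ge CD^*/\Delta=C(\eps^{-2}+\Delta^{p-1}/\eps)$, for a large constant
$C\ge2^{\tau_0}$, and let $t_*=t_0$. Then $D=O(D^*)$ and
$\tau=O(\log(1/\eps)+\log\Delta)$. Also
\[
\log\bigl(2+(\log\Delta)/\tau\bigr)+\log\tau=\log(2\tau+\log\Delta)=O(\log\log D).
\]
By Theorem~\ref{thm:composition}, it suffices to find a short ladder with slack
$R=O(2^{\tau/2}+\Delta^{p-1})$. The error is then
$O(2^{-\tau/2}+\Delta^{p-1}2^{-\tau})$, which is at most $\eps$ for large $C$.

Suppose $\theta\ge1$. Starting at $e_0$, step from $e$ to
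$e'=\max\{0,\lceil e/\theta-\tau/8\rceil\}$ until reaching $0$. Then
\[
\lambda(e)^{1/\theta}\le2\tau\cdot16^{e/\theta}\le2^{\tau/2}\lambda(e'),
\]
so the slack is $2^{\tau/2}$. Since $e'\le\max\{0,e/\theta-\tau/16\}$, the ladder
has $O(\log(2+e_0))=O(\log\log D)$ elements if $\theta>1$. If $\theta=1$, it has
$O(1+e_0/\tau)=O(1+\log\Delta/\log(1/\eps))$ elements.

Suppose $\theta<1$, and write $u=e_0-e$. Starting at $u=0$, step from $u$ to
$u'=\min\{e_0,\lfloor u/\theta\rfloor+1\}$ until reaching $e_0$. After the first
step $u$ grows geometrically, so the ladder has $O(\log(2+e_0))=O(\log\log D)$
elements. Its slack is at most $16\Lambda^{p-1}$, because
\[
\frac{\lambda(e)^{1/\theta}}{\lambda(e')}=\Lambda^{p-1}16^{u'-u/\theta}\le16\Lambda^{p-1}.
\]
Finally, $\Lambda^{p-1}=O(\Delta^{p-1}+\tau^{p-1})=O(\Delta^{p-1}+2^{\tau/2})$.
\end{proof}

\begin{rmrk}
For large $m$ and small $\eps$ and $\delta$, the bound $O(D^*)$ is optimal, even
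for samplers that are not strong. Canetti, Even, and Goldreich \cite{CEG95} proved
$D=\Omega(\Delta/\eps^2)$ already for $[0,1]$-valued functions. For the second
term let $\theta<1$, $\rho=2^{1-\Delta}>\delta$, and $h=(\Delta-1)^{1/\theta}$.
Let $S$ consist of the $\rho2^m$ most likely values of the first sample. For small
$\delta$ we have $\rho h\le1$, and so $f=h\mathbf 1_S$ lies in $\cW_\theta$. Its
mean is $\rho h$, while its sample average is at least $h/D$ with probability at
least $\rho>\delta$. Hence $h/D\le\eps+\rho h$. If $\rho h\le\eps$, this gives
$D\ge h/2\eps$. Otherwise $h\eps<\rho h^2=O(1)$, and the second term of $D^*$ is
dominated by the first.
\end{rmrk}

\subsection{Optimal randomness complexity}

With a small polynomial excess of samples, a constant number of rounds is enough.

\begin{thm}\label{thm:randomness}
Fix $\theta>0$ and $0<\alpha<1$. For all $m\in\mathbb N$ and $0<\eps,\delta\le1/2$
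there is an explicit $(\delta,\eps)$ strong averaging sampler for $\cW_\theta$
with $D=O((D^*)^{1+\alpha})$ and $n=m+O_\alpha(\log(1/\delta\eps))$.
\end{thm}
\begin{proof}
Let $\tau$ be the least integer with $2^\tau\ge C(D^*)^{1+\alpha}/\Delta$, for a
large constant $C\ge2^{\tau_0}$. Then $\tau=O(\log(1/\eps)+\log\Delta)$, and
$\log\Delta\le\tau/\alpha$ because $D^*\ge\Delta$. Put $\gamma=\alpha/4$,
$t_*=\max\{t_0,\lfloor\gamma\tau\rfloor\}$, and $s=1+\lfloor\gamma\tau/4\rfloor$.
Let $E$ consist of $e_0$ and the multiples of $s$ below it.

We have $|E|\le2+e_0/s=O_\alpha(1)$, and the other two terms multiplying $\Delta$
in Theorem~\ref{thm:composition} are $O_\alpha(1)$ as well. This gives the
randomness complexity. For consecutive $e>e'$ in $E$,
\[
\lambda(e)^{1/\theta}\le\Lambda^{p-1}\lambda(e)\le\Lambda^{p-1}16^s\lambda(e'),
\]
so the slack is $O(2^{\gamma\tau}(\Delta^{p-1}+2^{\tau/2}))$. The error is
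therefore $O(X^{-1/2}+\Delta^{p-1}/X)$, where $X=2^{(1-2\gamma)\tau}$. Since
$1-2\gamma\ge1/2$ and $(1+\alpha)(1-2\gamma)\ge1$, we have
$X\ge\sqrt C\,D^*/\Delta$. So the error is at most $\eps$ for large $C$.
\end{proof}

\subsection{Vector-valued functions}

Subgaussian samplers are useful for bounded functions too, once the values are
vectors.

\begin{cor}\label{cor:vector}
Let $\Samp$ be a $(\delta,\eps)$ strong averaging sampler for $\cW_2$. For every
$d$ and every $f:\zo^m\to\R^d$ with $\|f(z)\|_2\le1$ for all $z$,
\[
\Pr_x\Bigl[\Bigl\|\frac1D\sum_{i=1}^Df(\Samp(x)_i)-\E f\Bigr\|_2>16\eps\Bigr]\le2\delta .
\]
In particular, the parameters of Theorems~\ref{thm:samples}
and~\ref{thm:randomness} for $\theta=2$ are achievable for such functions, with no
dependence on $d$.
\end{cor}
\begin{proof}
Let $h=(f-\E f)/2$, so that $\|h\|_2\le1$, and let $v_x$ be the sample average of
$h$. Let $g$ be a standard Gaussian vector. For every $z$ we have
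$\E_g\exp(\langle g,h(z)\rangle^2/4)\le\sqrt2$. By Markov's inequality, with
probability at least $0.9$ over $g$ we have
$\E_z\exp(\langle g,h(z)\rangle^2/4)\le15$. For such $g$, the mean-zero function
$\langle g,h\rangle/4$ has tails at most $15e^{-4t^2}$ and lies in $\cW_2$.

If $\|v_x\|_2>8\eps$, then $|\langle g,v_x\rangle|/4>\eps$ with probability at
least $0.6$ over $g$. So both events hold with probability at least $1/2$.
Averaging over $x$ and $g$ gives $\frac12\Pr_x[\|v_x\|_2>8\eps]\le\delta$.
\end{proof}

\end{document}
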